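\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Cone}{Cone}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Classification of parabolic fixed point sets]
{A classification of the fixed point sets\\ of parabolic isometries of CAT(0)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which metric spaces occur as the fixed point set at infinity of a parabolic isometry of a complete $\CAT(0)$-space of dimension at most $n$. For translation length zero, they are the non-empty complete $\CAT(1)$-spaces of radius at most $\pi/2$ and dimension at most $n-2$. For positive translation length, they are the spherical suspensions of these spaces. We also treat the sphere topology and group actions, and show that in a proper space of infinite dimension the fixed point set need not have an invariant center.
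\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A parabolic isometry of a $\CAT(0)$-space has neither a fixed point nor an axis, so one studies it through its fixed points at infinity. Fujiwara, Nagano, and Shioya \cite{FNS} proved that these form a set of Tits radius at most $\pi/2$ if the space is proper and has compact spaces of directions. This extended a theorem of Schroeder on Hadamard manifolds \cite[Appendix 3]{BGS}. Caprace and Monod \cite{CM} obtained the same bound for all proper spaces. Caprace and Lytchak \cite{CL} obtained it for complete spaces of finite telescopic dimension, in particular for those of finite dimension.

These works weaken the hypothesis of the theorem. In this paper we strengthen its conclusion until, in each finite dimension, the converse holds.

\subsection{Main theorems and examples}

Let $X$ be a complete $\CAT(0)$-space with ideal boundary $X(\infty)$. For an isometry $f$ we write $d_f(p):=d(p,fp)$ and $|f|:=\inf d_f$. The isometry is \emph{parabolic} if this infimum is not attained. Its fixed point set in $X(\infty)$ is denoted by $X_f(\infty)$. Subsets of $X(\infty)$ carry the Tits metric unless we mention the sphere (that is, cone) topology.

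For a metric space $F$ we set $\rad F:=\inf_{x\in F}\sup_{y\in F}d(x,y)$. We let $\dim F$ be the supremum of the covering dimensions of its compact subsets. For complete $\CAT(0)$- and $\CAT(1)$-spaces this is Kleiner's geometric dimension \cite{K}. By a recent theorem of Lytchak \cite{L}, which we do not need, it is also their covering dimension.

\begin{thm}\label{thm:main}
Let $F$ be a metric space and $n$ a positive integer.
\begin{enumerate}
\item $F$ is isometric to $X_f(\infty)$ for some complete $\CAT(0)$-space $X$ with $\dim X\le n$ and some parabolic isometry $f$ with $|f|=0$ if and only if $F$ is a non-empty complete $\CAT(1)$-space with
\[
\rad F\le\pi/2\quad\text{and}\quad\dim F\le n-2.
\]
\item $F$ arises in the same way with $|f|>0$ if and only if it is the spherical suspension of a space as in (1).
\end{enumerate}
If such an $F$ is compact, then $X$ can be chosen proper.
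\end{thm}

The dimension bound given by \cite{FNS,CL} is $n-1$, which holds for the whole boundary. Gaining one dimension has the following effect when $n=2$.

\begin{cor}\label{cor:two}
Let $f$ be a parabolic isometry of a complete two-dimensional $\CAT(0)$-space $X$. Then $X_f(\infty)$ is a single point if $|f|=0$, and an arc of length $\pi$ if $|f|>0$.
\end{cor}

For a group $G$ of isometries, let $X_G(\infty)$ be its fixed point set in $X(\infty)$. Let $X^0_G(\infty)\subset X_G(\infty)$ consist of the points whose Busemann functions are $G$-invariant. We write $X_f^0(\infty)$ if $G=\langle f\rangle$.

The sphere topology can have much larger dimension than the Tits topology, as it does for hyperbolic spaces. Nevertheless it obeys the same bound. In the next theorem the spaces may have infinite dimension.

\begin{thm}\label{thm:proper}
Let $f$ be a parabolic isometry of a proper $\CAT(0)$-space $X$, and put $Z:=X_f^0(\infty)$. Then $X_f(\infty)$ is $Z$ if $|f|=0$, and the spherical suspension of $Z$ if $|f|>0$. The set $Z$ is the ideal boundary of an unbounded proper $\CAT(0)$-space, $\rad Z\le\pi/2$, and $Z$ has covering dimension at most $\dim X-2$ in the sphere topology.

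Conversely, let $Y$ be an unbounded proper $\CAT(0)$-space with $\rad Y(\infty)\le\pi/2$. Then, both for $|f|=0$ and for $|f|>0$, there are such $X$ and $f$ with $\dim X=\dim Y+1$ and $Z=Y(\infty)$, the Tits metrics and the sphere topologies being the same.
\end{thm}

The classification extends to free abelian groups. We denote the spherical join by $*$ and put $\mathbb S^{-1}*Z:=Z$.

\begin{thm}\label{thm:abelian}
Let $n,r\ge1$. For a metric space $F$ the following are equivalent.
\begin{enumerate}
\item $F$ is isometric to $X_A(\infty)$, where $X$ is a complete $\CAT(0)$-space with $\dim X\le n$, and $A\cong\mathbb Z^r$ acts properly on $X$ and contains a parabolic isometry.
\item $F$ is isometric to $\mathbb S^{m-1}*Z$, where $0\le m\le r$ and $Z$ is a non-empty complete $\CAT(1)$-space with $\rad Z\le\pi/2$ and $\dim Z\le n-r-1$.
\end{enumerate}
\end{thm}

For $r=n$ this says that $A$ contains no parabolic isometry, which was proved for proper spaces in \cite[Proposition 5.1]{FSY}.

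The closest earlier dimension estimate is due to Avramidi and Nguyen-Phan \cite{AN}. For a group $G$ of covering transformations of a Hadamard $n$-manifold $X$, they ask how the dimension of $X_G^0(\infty)$ is related to that of $G$. They prove that the homological dimension $\hd G$ is less than $n-k$ if $X^0_G(\infty)$ contains points, mutually at most $\pi/2$ apart, which span what they call a non-degenerate Busemann $k$-simplex. We obtain such an inequality for all complete $\CAT(0)$-spaces, with $k$ the dimension itself.

\begin{thm}\label{thm:group}
Let a group $G$ act freely and properly by isometries on a complete $\CAT(0)$-space $X$, and suppose $X^0_G(\infty)\ne\emptyset$. Then
\[
\hd G+\dim X_G^0(\infty)+1\le\dim X.
\]
\end{thm}

Finally we consider centers. Let $C(F)$ be the set of points of $F$ at which the infimum defining $\rad F$ is attained. Theorem 1.3 of \cite{FNS} concerns proper spaces of finite dimension with compact spaces of directions. It states that $C(C(X_f(\infty)))$ is one point, which is therefore fixed by the stabilizer of $X_f(\infty)$. The extensions in \cite{BL,CM,CL} all retain some dimension hypothesis. Both conclusions fail without one.

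\begin{thm}\label{thm:center}
There are a proper $\CAT(0)$-space $X$ with compact spaces of directions and a parabolic isometry $f$ of $X$ with the following properties.
\begin{enumerate}
\item $X_f(\infty)$ has diameter $\pi/2$, and $C(X_f(\infty))=X_f(\infty)$.
\item The group of isometries of $X$ leaving $X_f(\infty)$ invariant has no fixed point in $X(\infty)$.
\end{enumerate}
\end{thm}

\begin{exmp}
Consider the half-plane $\{s\ge0\}$ with the metric $ds^2+(c+e^{-s})^2dt^2$, and $f(s,t):=(s,t+1)$. The values $c=0$ and $c=1$ give the two cases of Corollary \ref{cor:two}. In dimension three, Theorem \ref{thm:main} realizes every non-empty complete $\mathbb R$-tree of diameter at most $\pi$, as well as its suspension.
\end{exmp}

\begin{exmp}
By Theorem \ref{thm:proper}, a parabolic isometry of a Hadamard $n$-manifold with $|f|=0$ fixes a nowhere dense subset of the sphere at infinity. The dimension $n-2$ is attained on $\mathbb H^2\times M$, for any Hadamard $(n-2)$-manifold $M$, by a parabolic isometry of the first factor.
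\end{exmp}

One point remains open for proper spaces. When $Z$ in Theorem \ref{thm:proper} is not compact in the Tits metric, we do not know whether it is always the boundary of a proper space of dimension at most $\dim X-1$.

\subsection{Key ideas of the proofs}

In Section \ref{sec:split} we split off the sphere $\mathbb S^{m-1}$, which reduces the problem to $Z=X^0_f(\infty)$.

The main observation is in Section \ref{sec:dim}: a common point of the geodesic cones over $Z$ with vertices $p$ and $fp$ is fixed by $f$. For parabolic $f$ the two cones are thus disjoint. Sliding the vertex from $p$ to $fp$ then sweeps out a set of dimension at least $\dim Z+2$. For a group, the vertex moves over a cycle in $X/G$ instead. For the trivial group the estimate is the inequality $\dim X(\infty)\le\dim X-1$ of \cite{FSY}.

In Section \ref{sec:real} we prove the converse statements with the warped products of Alexander and Bishop \cite{AB}. The radius bound provides a Busemann function that is non-increasing along every ray, and we warp by its exponential. Section \ref{sec:example} applies this construction to a space of subtrees of a tree and proves Theorem \ref{thm:center}.

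\section{Preliminaries}

Our general reference is \cite{BH}. Let $X$ be a complete $\CAT(0)$-space with a base point $o$. We denote by $\gamma_{px}$ the unit speed geodesic from $p\in X$ to $x\in X\cup X(\infty)$. The sphere topology on $X(\infty)$ is induced by the metric
\[
\rho(x,y):=\sum_{i\ge1}2^{-i}d(\gamma_{ox}(i),\gamma_{oy}(i)).
\]
For this topology the map $(x,s,p)\mapsto\gamma_{px}(s)$ on $X(\infty)\times[0,\infty)\times X$ is continuous. It is $1$-Lipschitz in $p$.

With the angle metric $\angle$, the boundary is a complete $\CAT(1)$-space. The metric $\angle$ is the minimum of the Tits metric and $\pi$. The two metrics agree on sets of radius at most $\pi/2$, so we work with $\angle$.

Let $b_x$ be the Busemann function of $x\in X(\infty)$ with $b_x(o)=0$. If $s=d(p,z)>0$ and $0\le t\le s$, then
\begin{equation}\label{eq:comp}
d(\gamma_{pz}(t),\gamma_{px}(t))^2\le\frac{2t^2}{s}\bigl(s+b_x(z)-b_x(p)\bigr).
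\end{equation}
Indeed, the cosine of the comparison angle at $p$ between $z$ and $\gamma_{px}(T)$ tends to $(b_x(p)-b_x(z))/s$ as $T\to\infty$. In particular, $z$ lies on $\gamma_{px}$ if $b_x(p)-b_x(z)=d(p,z)$. For any ray $\gamma$, the first variation formula \cite[Lemma 3.3]{FNS} and \cite[II.9.8]{BH} give
\begin{equation}\label{eq:slope}
\lim_{t\to\infty}b_x(\gamma(t))/t=-\cos\angle(x,\gamma(\infty)).
\end{equation}
By convexity, $b_x\circ\gamma$ is non-increasing exactly when $\angle(x,\gamma(\infty))\le\pi/2$.

An isometry $g$ fixes $x$ if and only if $d_g$ is bounded, or equivalently non-increasing, on the rays to $x$. In that case
\[
\chi_x(g):=b_x(p)-b_x(gp)
\]
does not depend on $p$, so $|\chi_x(g)|\le|g|$. The map $\chi_x$ is a homomorphism on the stabilizer of $x$, and $X_G^0(\infty)=\{x\in X_G(\infty)\mid\chi_x(G)=0\}$.

An isometric action is \emph{proper} if every point has a neighborhood $U$ such that $gU\cap U\neq\emptyset$ for only finitely many $g$. The same finiteness then holds for every compact set \cite[I.8.3]{BH}.

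We use the following known results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item A non-empty complete $\CAT(1)$-space of finite dimension and radius at most $\pi/2$ has a center \cite[Proposition 1.4]{BL}.
\item If $X$ has finite dimension, then so has $X(\infty)$ \cite[Proposition 2.1]{CL}.
\item If $X$ is proper or has finite dimension, and $f$ is parabolic, then $X_f(\infty)$ is non-empty and $\rad X_f(\infty)\le\pi/2$.
\item A complete $\CAT(1)$-space of finite dimension $k\ge0$ contains a homeomorphic copy of $[0,1]^k$ \cite{K}.
\end{enumerate}
\end{thm}

Statement (3) is \cite[Proposition 3.2]{CM} and \cite[Theorem 1.1]{CL}, applied to the sublevel sets of $d_f$. We also note that for proper $X$, every non-empty subset of $X(\infty)$ that is closed in the sphere topology has a center. This holds because such a set is compact and $\angle$ is lower semi-continuous in that topology.

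From dimension theory we use the countable closed sum theorem and two facts about a non-empty compact metric space $K$. First, $\dim K\le n$ if for each $\epsilon>0$ there is a continuous map from $K$ to a compact metric space of dimension at most $n$ whose fibers have diameter less than $\epsilon$ \cite[Section 1.10]{E}. Second, $\dim(K\times[0,1])=\dim K+1$ by a theorem of Hurewicz \cite{H}.

\section{Splitting of fixed point sets}\label{sec:split}

The use of the attracting point of an isometry with $|a|>0$ is not new; see \cite{KM}, \cite[Section 3]{CM}, and \cite{W}. We record the consequence that we need.

\begin{lem}\label{lem:join}
Let $A$ be an abelian group generated by $r$ isometries of a complete $\CAT(0)$-space $X$. Then $X_A^0(\infty)$ is closed and $\pi$-convex in $(X(\infty),\angle)$, and
\[
X_A(\infty)=\mathbb S^{m-1}*X_A^0(\infty).
\]
Here $a\mapsto|a|^2$ is a quadratic form on $A$, and $m\le r$ is its rank.
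\end{lem}

\begin{proof}
The set $F:=X_A(\infty)$ is closed and $\pi$-convex, so its Euclidean cone $\Cone(F)$ is a complete $\CAT(0)$-space. On the cone we write $\langle sx,ty\rangle:=st\cos\angle(x,y)$.

For $a\in A$ and the midpoint $q$ of $p$ and $ap$, we have $2d_a(q)\le d_{a^2}(p)$. Hence $|a^2|=2|a|$, and it follows that $d(p,a^jp)/j\to|a|$. If $|a|>0$, then by \cite[Theorem 2.1]{KM} there is a ray $\gamma$ with $d(a^jp,\gamma(j|a|))/j\to0$. Its end point $\omega_a$ does not depend on $p$. It is therefore fixed by all isometries commuting with $a$, and so lies in $F$.

Put $v(a):=|a|\omega_a\in\Cone(F)$ if $|a|>0$, and let $v(a)$ be the vertex otherwise. Since $b_x(a^jp)=b_x(p)-j\chi_x(a)$, formula \eqref{eq:slope} gives
\begin{equation}\label{eq:char}
\chi_x(a)=\langle v(a),x\rangle\qquad(x\in F).
\end{equation}

Suppose $|a|>0$. Applying \eqref{eq:char} to $a$ and $a^{-1}$, we get
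\[
\angle(x,\omega_a)+\angle(x,\omega_{a^{-1}})=\pi\qquad(x\in F).
\]
Thus $\omega_a$ and $\omega_{a^{-1}}$ determine a line through the vertex. Every other $x\in F$ lies on a geodesic of length $\pi$ between them, whose cone is a flat half-plane bounded by this line. By \cite[II.2.14]{BH} the line is a factor of $\Cone(F)$. So $v(A)$ lies in the maximal Hilbert factor through the vertex \cite[II.6.15]{BH}.

By \eqref{eq:char}, $v$ is a homomorphism into this Hilbert space. Its image spans a subspace $V$ of dimension $m\le r$. Since $|v(a)|=|a|$, the function $|a|^2$ is a quadratic form of rank $m$. The factor complementary to $V$ consists of the points orthogonal to $V$, so it is $\Cone(X_A^0(\infty))$ by \eqref{eq:char}. The splitting $\Cone(F)=V\times\Cone(X_A^0(\infty))$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:radius}
In Lemma \ref{lem:join}, suppose that $X$ is proper or has finite dimension, and that $A$ contains a parabolic isometry $f$. Then $X_A^0(\infty)$ is non-empty, has radius at most $\pi/2$, and is the ideal boundary of a closed convex subset of $X$.
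\end{lem}

\begin{proof}
Let $a_1,\dots,a_r$ generate $A$. The set
\[
X':=\{p\in X\mid d_{a_i}(p)\le d_{a_i}(o)\text{ for all }i\}
\]
is closed, convex, and $A$-invariant, and $X'(\infty)=X_A(\infty)$. The projection onto $X'$ does not increase $d_f$, so $f$ is parabolic on $X'$. It fixes all of $X'(\infty)$. By Theorem \ref{thm:known} and the note after it, some $\xi\in X_A(\infty)$ is within $\pi/2$ of every point of $X_A(\infty)$. By \eqref{eq:char} the homomorphism $\chi_\xi$ is non-negative on $A$, hence zero. So $\xi\in X_A^0(\infty)$.

Finally, intersect $X'$ with the horoballs $\{b_{\omega_a}\le0\}$ for all $a\in A$ with $|a|>0$. By \eqref{eq:slope} and \eqref{eq:char}, a ray from $o$ stays in this intersection if and only if it ends in $X_A^0(\infty)$.
\end{proof}

\section{Dimension of fixed point sets}\label{sec:dim}

In this section $X$ is any complete $\CAT(0)$-space.

\subsection{Rays that meet}

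\begin{lem}\label{lem:meet}
Let $G$ be a group of isometries of $X$, let $x,y\in X_G^0(\infty)$, and suppose that $z=\gamma_{px}(s)=\gamma_{qy}(t)$.
\begin{enumerate}
\item If $q=gp$ with $g\in G$, then $gz=z$.
\item If $p$ and $q$ are within distance $\kappa$ of the orbit $Go$, then $|s-t|\le2\kappa$. Moreover $\rho(x,y)\le\epsilon_\kappa(s)$, where the function $\epsilon_\kappa$ depends only on $\kappa$ and tends to $0$ as $s\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $b_x(p)-s=b_x(z)\ge b_x(q)-t$, and similarly for $y$. Thus
\begin{equation}\label{eq:st}
b_y(p)-b_y(q)\le s-t\le b_x(p)-b_x(q).
\end{equation}

(1): Both outer terms of \eqref{eq:st} vanish, so $s=t$. Then $b_x(q)-b_x(z)=s=d(q,z)$. By \eqref{eq:comp},
\[
z=\gamma_{qx}(s)=g\gamma_{px}(s)=gz.
\]

(2): The functions $b_x$ and $b_y$ vanish on $Go$, so their absolute values at $p$ and $q$ are at most $\kappa$. By \eqref{eq:st}, $|s-t|\le2\kappa$. Since $G$ fixes $x$ and $y$, we may assume that $d(o,p)\le\kappa$. Then $d(\gamma_{ox}(s),z)\le\kappa$, and
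\[
b_y(\gamma_{ox}(s))\le b_y(q)-t+\kappa\le4\kappa-s.
\]
By \eqref{eq:comp}, $d(\gamma_{ox}(i),\gamma_{oy}(i))\le i\sqrt{8\kappa/s}$ for $1\le i\le s$. For $i>s$ this distance is at most $2i$. Summing with the weights $2^{-i}$ proves (2).
\end{proof}

\subsection{Compact sets in the sphere topology}

\begin{lem}\label{lem:fold}
Let $(K,\rho)$ be a non-empty compact metric space and $l\ge1$. Suppose that for each $\epsilon>0$ there is a continuous map $\Phi\colon K\times[0,1]^l\to X$ such that
\begin{enumerate}
\item[(a)] $\Phi(x,u)=\Phi(y,u')$ implies $\rho(x,y)<\epsilon$;
\item[(b)] for each $i$, the sets $\{u_i=0\}$ and $\{u_i=1\}$ have disjoint images.
\end{enumerate}
Then $\dim K+l\le\dim X$.
\end{lem}

\begin{proof}
Fix $\epsilon$ and $\Phi$, and let $Q$ be the image of $\Phi$. Choose continuous functions $\psi_i\colon Q\to[0,1]$ equal to $0$ on the image of $\{u_i=0\}$ and to $1$ on the image of $\{u_i=1\}$. Let $w\colon\mathbb R\to[0,1]$ be the distance from $2\mathbb Z$. For $j\in\mathbb Z$, let $w_j\colon[0,1]\to[j,j+1]$ be the inverse of $w|_{[j,j+1]}$.

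Let $N$ be a positive integer. For $(x,t)\in K\times[0,N]^l$ we put
\[
z:=\Phi(x,w(t_1),\dots,w(t_l)),\qquad
\lambda_i:=w_j(\psi_i(z))\quad\text{if }t_i\in[j,j+1].
\]
When $t_i$ is an integer we have $\psi_i(z)=w(t_i)$, so either choice of $j$ gives $\lambda_i=t_i$. Hence $\Psi(x,t):=(z,\lambda_1,\dots,\lambda_l)$ is a continuous map into $Q\times\mathbb R^l$. Its image lies in a finite union of graphs of continuous maps on $Q$, and so has dimension at most $\dim Q\le\dim X$.

Since $|\lambda_i-t_i|\le1$, the equality $\Psi(x,t)=\Psi(y,t')$ implies $\rho(x,y)<\epsilon$ and $|t_i-t_i'|\le2$ for all $i$. Rescale $[0,N]^l$ to the unit cube, and let $\epsilon\to0$ and $N\to\infty$. The fibers become uniformly small, so
\[
\dim K+l=\dim(K\times[0,1]^l)\le\dim X.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:dim}
Let $A\cong\mathbb Z^r$ act on $X$ by isometries. Suppose that the action is proper, or that $r=1$ and $A$ has no fixed point in $X$. Let $K\subset X_A^0(\infty)$ be non-empty and compact in the sphere topology. Then
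\[
\dim(K,\rho)+r+1\le\dim X.
\]
\end{prop}

\begin{proof}
Since $X$ is contractible, there is a continuous $A$-equivariant map $e\colon\mathbb R^r\to X$. Its image lies within some distance $\kappa>0$ of $Ao$. Given $\epsilon>0$, choose $R$ with $\epsilon_\kappa<\epsilon$ on $J:=[R,R+3\kappa]$, and define the equivariant map
\[
\Phi\colon K\times J\times\mathbb R^r\to X,\qquad\Phi(x,s,u):=\gamma_{e(u)x}(s).
\]
We apply Lemma \ref{lem:fold} to the cube $J\times[0,N]^r$ for a suitable integer $N$. Lemma \ref{lem:meet}(2) gives (a), and also (b) for the coordinate $s$.

If $r=1$ and there is no fixed point, then Lemma \ref{lem:meet}(1) gives (b) for the coordinate $u$ with $N=1$. If the action is proper, let $Q_0:=\Phi(K\times J\times[0,1]^r)$. This set is compact, so $aQ_0\cap Q_0\ne\emptyset$ for only finitely many $a\in\mathbb Z^r$. The images of the faces $\{u_i=0\}$ and $\{u_i=N\}$ are covered by the translates $aQ_0$ with $a_i=0$ and $a_i=N$, respectively. For large $N$ they are disjoint.
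\end{proof}

\subsection{Proof of Theorem \ref{thm:group}}

We may assume that $n:=\dim X$ is finite. By Lemma \ref{lem:join}, the set $X_G^0(\infty)=\bigcap_{g\in G}X_g^0(\infty)$ is a complete $\CAT(1)$-space. By Theorem \ref{thm:known}, its dimension $k$ is finite and it contains a topological $k$-cube $K$. On $K$ the Tits and sphere topologies coincide.

The quotient $M:=X/G$ is locally isometric to $X$ and has $X$ as its universal cover. Suppose that $H_d(G;L)=H_d(M;L)\ne0$ for some $G$-module $L$. We must show that $d+k+1\le n$. All homology below has local coefficients pulled back from $L$. Choose a finite polyhedron $E$ and a map $e\colon E\to M$ that is non-zero on $H_d$. Let $\kappa>0$ bound the distance of the points of $e(E)$ from the image of $o$.

For $x\in K$ and $s\ge0$, the map $p\mapsto\gamma_{px}(s)$ commutes with $G$. It descends to a map $\phi_{x,s}\colon M\to M$. Put $D:=K\times[R,R+3\kappa]$, identified with $[0,1]^{k+1}$, and define
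\[
\Phi\colon D\times E\to M,\qquad\Phi(x,s,q):=\phi_{x,s}(e(q)).
\]
Take $R$ large. By Lemma \ref{lem:meet}(2), the compact sets $\Phi(\sigma\times E)$ and $\Phi(\sigma'\times E)$ are then disjoint for any two opposite facets $\sigma,\sigma'$ of $D$. Applying Urysohn's lemma to each coordinate, we find $\psi\colon M\to D$ which, for every facet $\sigma$, maps a neighborhood of $\Phi(\sigma\times E)$ into $\sigma$.

The compact set $Q:=\Phi(D\times E)$ has dimension at most $n$. Take a finite open cover of $Q$ of multiplicity at most $n+1$ and small mesh. Let $N$ be its nerve and $\nu\colon Q\to N$ a map given by a partition of unity. Send each vertex of $N$ to a point of the corresponding open set, and extend this to $j\colon N\to M$ by geodesic coning in small convex balls. For $z\in Q$, the smallest closed simplex containing $\nu(z)$ is mapped by $j$ into a ball about $z$, whose radius tends to $0$ with the mesh. Let $N'$ be the union of these simplices over $z\in\Phi(\partial D\times E)$.

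For small mesh, $\Phi':=j\nu\Phi$ is homotopic to $\Phi$ along short geodesics, $\psi j(N')\subset\partial D$, and $\psi\Phi'(\sigma\times E)\subset\sigma$ for every facet $\sigma$. Hence
\[
(\psi\Phi',\Phi')\colon(D,\partial D)\times E\to(D,\partial D)\times M
\]
factors through $(N,N')$. As a map of pairs it is homotopic to $\id_D\times e$. To see this, use the linear homotopy in the first coordinate; in the second, deform $\Phi'$ to $\Phi$ and then shrink $s$ to $0$. By the suspension isomorphism, $\id_D\times e$ is non-zero on $H_{d+k+1}$. Thus $H_{d+k+1}(N,N')\ne0$, and $d+k+1\le\dim N\le n$. \qed

\section{Realization of fixed point sets}\label{sec:real}

\subsection{Warped products}

Let $Y$ be a complete $\CAT(0)$-space and $h\colon Y\to(0,\infty)$ a continuous convex function. The \emph{warped product} $Y\times_h\mathbb R$ is $Y\times\mathbb R$ with the length metric in which a Lipschitz curve $(y,t)$ has speed $(|\dot y|^2+h(y)^2\dot t^2)^{1/2}$. By the theorem of Alexander and Bishop \cite{AB}, it is a complete $\CAT(0)$-space.

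\begin{prop}\label{prop:warp}
Let $Y$ be a complete $\CAT(0)$-space. Suppose that $\xi\in Y(\infty)$ is within $\pi/2$ of every point of $Y(\infty)$, and put $b:=b_\xi$. Let $r\ge1$ and $0\le m\le r$. Set $h_i:=1+e^b$ for $1\le i\le m$ and $h_i:=e^b$ for $m<i\le r$. Let $X$ be $Y\times\mathbb R^r$ with the length metric given by the speed
\[
\Bigl(|\dot y|^2+\sum_{i=1}^rh_i(y)^2\,\dot t_i^2\Bigr)^{1/2},
\]
and let $A:=\mathbb Z^r$ act by translations. Then the following hold.
\begin{enumerate}
\item $X$ is a complete $\CAT(0)$-space of dimension $\dim Y+r$, and it is proper if $Y$ is. It contains $Y=Y\times\{0\}$ as a closed convex subset.
\item $A$ acts properly. Each $a\in A\setminus\{0\}$ is parabolic, with translation length $(a_1^2+\dots+a_m^2)^{1/2}$.
\item $X_A^0(\infty)=Y(\infty)$ and $X_A(\infty)=\mathbb S^{m-1}*Y(\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): The projection to $Y$ is $1$-Lipschitz, so each $Y\times\{t\}$ is isometrically embedded. Let $\gamma$ be any ray in $Y$. By \eqref{eq:slope}, $b\circ\gamma$ is non-increasing. For fixed $y\in Y$, convexity then bounds all $h_i$ on all segments $[y,\gamma(s)]$ by one constant $H$. Hence
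\[
d(y,\gamma(s))\le d\bigl((y,t),(\gamma(s),0)\bigr)\le\bigl(d(y,\gamma(s))^2+H^2\|t\|^2\bigr)^{1/2}.
\]
Letting $s\to\infty$, we see that the Busemann functions of $\gamma$ in $X$ and in $Y$ satisfy
\begin{equation}\label{eq:horizontal}
b^X_\gamma(y,t)=b^Y_\gamma(y).
\end{equation}

The same holds in each of the spaces $X_j:=Y\times\mathbb R^j$ defined by $h_1,\dots,h_j$. If $X_j$ is a complete $\CAT(0)$-space, then $(y,t)\mapsto b(y)$ is a Busemann function on it, so $h_{j+1}$ is convex on $X_j$. Thus $X_{j+1}=X_j\times_{h_{j+1}}\mathbb R$ is a complete $\CAT(0)$-space, and by induction so is $X$. The metric of $X$ is locally bi-Lipschitz to the product metric. This gives the dimension, and also properness by the Hopf--Rinow theorem.

(2): On a ball of $X$ we have $e^b\ge\delta$ for some $\delta>0$. A curve in this ball along which the $\mathbb R^r$-coordinate changes by $a$ has length at least
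\[
\bigl(a_1^2+\dots+a_m^2+\delta^2\|a\|^2\bigr)^{1/2}.
\]
So the action is proper, and $d_a>(a_1^2+\dots+a_m^2)^{1/2}$ everywhere if $a\neq0$. On the other hand, $d_a(y,t)^2\le\sum_ih_i(y)^2a_i^2$, which tends to $a_1^2+\dots+a_m^2$ along a ray to $\xi$.

(3): By \eqref{eq:horizontal}, $Y(\infty)\subset X_A^0(\infty)$. Conversely, let $x\in X_A^0(\infty)$, and let $(y(s),t(s))$ be the ray from $(o,0)$ to $x$. The displacement of the first generator of $A$ is at most some constant $\kappa$ on this ray. On the segment from $(y(s),t(s))$ to its image we have $b\ge b(y(s))-\kappa$, and the coordinate $t_1$ changes by $1$. Thus $e^{b(y(s))-\kappa}\le\kappa$.

So all $h_i$ are bounded on the ray, and the whole translation group $\mathbb R^r$ fixes $x$. The continuous homomorphism $\chi_x\colon\mathbb R^r\to\mathbb R$ vanishes on $\mathbb Z^r$, hence everywhere. This means that $b_x(y,t)$ does not depend on $t$. Now the point $(y(s),0)$ is at distance at most $s$ from $(o,0)$, and $b_x(o,0)-b_x(y(s),0)=s$. By \eqref{eq:comp} it is the point of the ray at time $s$. Hence $x\in Y(\infty)$.

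The formula for $X_A(\infty)$ follows from (2) and Lemma \ref{lem:join}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main}, \ref{thm:proper}, and \ref{thm:abelian}}

Let $A$ be the group in Theorem \ref{thm:abelian}(1), or let $A=\langle f\rangle$ and $r=1$ in the other two theorems. Put $Z:=X_A^0(\infty)$. By Lemmas \ref{lem:join} and \ref{lem:radius}, we have $X_A(\infty)=\mathbb S^{m-1}*Z$, and $Z$ is a non-empty complete $\CAT(1)$-space with $\rad Z\le\pi/2$. It is the boundary of a closed convex subset of $X$. For $A=\langle f\rangle$ we have $m=0$ if $|f|=0$, and $m=1$ otherwise.

A subset of $Z$ that is compact in the Tits topology carries the same topology under $\rho$. So Proposition \ref{prop:dim} gives $\dim Z\le\dim X-r-1$. If $X$ is proper, then $Z$ itself is compact in the sphere topology, and the proposition applies with $K=Z$. This proves the necessity in all three theorems.

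Conversely, let $Z$ be a non-empty complete $\CAT(1)$-space with $\rad Z\le\pi/2$ and $\dim Z\le n-r-1$. Then $Y:=\Cone(Z)$ is a complete $\CAT(0)$-space, and $Y(\infty)=Z$ since $\diam Z\le\pi$. A compact subset of $Y$ is covered by the vertex and countably many sets $K\times[\alpha,\beta]$ with $K\subset Z$ compact and $\alpha>0$. Hence $\dim Y\le n-r$. By Theorem \ref{thm:known}(1), $Z$ has a center $\xi$. Proposition \ref{prop:warp} now realizes $\mathbb S^{m-1}*Z$ in dimension at most $n$, for every $m\le r$. If $Z$ is compact, then $Y$ and $X$ are proper. This finishes the proof of Theorems \ref{thm:main} and \ref{thm:abelian}.

For the converse in Theorem \ref{thm:proper}, apply Proposition \ref{prop:warp} to the given $Y$ and a center of $Y(\infty)$, with $r=1$ and $m=0,1$. \qed

\medskip

Corollary \ref{cor:two} follows, because a $\CAT(1)$-space of radius at most $\pi/2$ with more than one point contains an arc.

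\section{Example of an infinite-dimensional space}\label{sec:example}

We prove Theorem \ref{thm:center}. An abstract $\CAT(1)$-space with radius and diameter $\pi/2$ appears in \cite{FNS,BL}, namely the non-negative part of the Hilbert sphere. Our task is to find such a space at infinity of a proper space, with enough isometries acting on it. The space $P$ below is modeled on Farley's cube complexes for Thompson's groups \cite{F}. The weights $\mu_x$ are analogous to the flows used by Salajan \cite{S} in that setting.

We use the following form of Reshetnyak's gluing theorem. Place complete $\CAT(0)$-spaces, called pieces, at the vertices of a tree. For each edge, glue the two adjacent pieces along isometric non-empty closed convex subsets. The result is a $\CAT(0)$-space, possibly incomplete, in which the pieces are convex. A geodesic between two pieces passes in order through the gluing sets of the edges between them. This follows by applying \cite[II.11.1]{BH} to finite subtrees.

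\subsection{The space of subtrees}

Let $G$ be the free group on $\alpha,\beta$, and let $T$ be its Cayley tree with edges of length $1$. A \emph{subtree} means a non-empty compact connected subset $S\subset T$, and $\ell(S)$ is its total length. For a vertex $v$, let $Y_v$ be the set of subtrees containing $v$. For an oriented edge $e$ starting at $v$, let $B_e\subset Y_v$ consist of the subtrees that leave $v$ only through $e$. Both sets have the base point $\{v\}$.

If $e_1,e_2,e_3$ are the edges continuing $e$, then as sets
\begin{equation}\label{eq:rec}
B_e=[0,1]\cup(B_{e_1}\times B_{e_2}\times B_{e_3}),\qquad
Y_v=\prod_{e\text{ starts at }v}B_e.
\end{equation}
Here $[0,1]$ parametrizes the initial segments of $e$, and $1$ is identified with the base point of the product.

Let $B_e^k$ consist of the members of $B_e$ contained in the closed $k$-ball about $v$. Thus $B_e^0$ is a point. Using $\ell^2$-products and gluing, \eqref{eq:rec} inductively makes $B_e^k$ a finite $\CAT(0)$ cube complex, isometrically embedded in $B_e^{k+1}$. This defines $\CAT(0)$ metrics on $B_e$ and $Y_v$ for which \eqref{eq:rec} holds isometrically. Write $|S|$ for the distance from the base point.

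\begin{lem}\label{lem:trees}
The following hold.
\begin{enumerate}
\item In $B_e$ and in $Y_v$, the Hausdorff distance of $S$ and $S'$ is at most $d(S,S')$, and $|S|\le\ell(S)$.
\item In $B_e$ and in $Y_v$, we have $d(S,S')^2\le|S|^2+|S'|^2$.
\item The function $\sqrt{1+2\ell}$ is $1$-Lipschitz on $B_e$, and $u:=\sqrt{4+2\ell}$ is $1$-Lipschitz on $Y_v$.
\end{enumerate}
\end{lem}

\begin{proof}
We argue for $B_e^k$ by induction on $k$. Statements (1) and (2) pass to $\ell^2$-products, and persist when a segment is attached at the base point and its free end becomes the new base point. For (3), the function is $\sqrt{1+2t}$ on $[0,1]$, which is $1$-Lipschitz. On the product in $B_e$ we have
\[
1+2\ell(S)=\sum_{i=1}^3\bigl(1+2\ell(S_i)\bigr).
\]
So there the function is the Euclidean norm of three $1$-Lipschitz functions, one on each factor. The product step also gives the statements for $Y_v$.
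\end{proof}

By (1), bounded subsets of $Y_v$ lie in finite cube complexes, so $Y_v$ is proper. It is also unbounded. For adjacent vertices $v,w$, the set $Y_v\cap Y_w$ is a product of six spaces $B_e$. It is closed and convex in both $Y_v$ and $Y_w$, with the same metric.

A subtree containing two vertices contains all vertices between them. Hence $P:=\bigcup_vY_v$ is obtained by gluing the $Y_v$ along $T$, and it is a $\CAT(0)$-space on which $G$ acts by isometries. The bound on the Hausdorff distance persists in $P$. So a bounded subset of $P$ meets only finitely many $Y_v$, and $P$ is proper. The function $u$ is $G$-invariant and $1$-Lipschitz on $P$.

For adjacent $v,w$, every point of $Y_v$ is within distance $1$ of $Y_v\cap Y_w$. Therefore all the $Y_v$ have the same ideal boundary $Z\subset P(\infty)$, which is non-empty and $G$-invariant.

\begin{lem}\label{lem:nofix}
$G$ has no fixed point in $Z$, and $\rad Z=\diam Z=\pi/2$.
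\end{lem}

\begin{proof}
Let $x\in Z$, and let $e$ start at $v$. Represent $x$ by a ray in $Y_v$, and let $\mu_x(e)$ be the square of the speed of its $B_e$-component. This does not depend on the ray. We have
\[
\sum_{e\text{ starts at }v}\mu_x(e)=1,\qquad\mu_x(v,w)+\mu_x(w,v)=1.
\]
The second equality follows by representing $x$ in $Y_v\cap Y_w$: the two terms account for the three factors on either side of the edge.

If $G$ fixes $x$, then $\mu_x$ is $G$-invariant, and so
\[
\mu_x(1,\alpha)+\mu_x(1,\alpha^{-1})=\mu_x(1,\alpha)+\mu_x(\alpha,1)=1.
\]
The same holds for $\beta$. The sum over the four edges starting at $1$ is then $2$, a contradiction.

By Lemma \ref{lem:trees}(2), $\diam Z\le\pi/2$. If $\rad Z<\pi/2$, the complete $\CAT(1)$-space $Z$ would have a unique center \cite[II.2.7]{BH}, and $G$ would fix it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:center}}

Put $Y:=Y_1$ and $o:=\{1\}$. Choose any $\xi\in Z$, let $b:=b_\xi$, and set
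\[
W:=Y\times_{e^b}\mathbb R,\qquad f(y,t):=(y,t+1).
\]
By Proposition \ref{prop:warp}, $W$ is proper, $f$ is parabolic on $W$, and $W_f(\infty)=Z$.

Let $\Gamma$ be the free product of $G$ and $\langle f\rangle$. Take the pieces $gP$ for $g\in\Gamma/G$ and $gW$ for $g\in\Gamma/\langle f\rangle$. For each $g\in\Gamma$, glue $gY\subset gP$ to $g(Y\times\{0\})\subset gW$. The pattern of the gluing is the Bass--Serre tree of $\Gamma$. The gluing sets in $P$ are the $Y_v$, and those in $W$ are the slices $Y\times\{j\}$ with $j\in\mathbb Z$. We obtain a $\CAT(0)$-space $X$ with an isometric action of $\Gamma$. Setting $u(y,t):=u(y)$ on $W$ extends $u$ to a $\Gamma$-invariant $1$-Lipschitz function on $X$.

We show that $X$ is proper. Let $B$ be the closed ball of radius $R$ about $o$. On $B$ we have $u\le U:=R+2$. If $y\in Y$ and $u(y)\le U$, then
\[
b(y)\ge-|y|\ge-\ell(y)\ge-U^2/2.
\]
Hence a segment in $B$ that joins two different gluing slices of a piece $gW$ has length at least $e^{-U^2/2}$. Considering the geodesics from $o$, we see that the pieces and gluing sets meeting $B$ form a connected part of the Bass--Serre tree of finite diameter. This part is locally finite, since a bounded subset of $P$ or $W$ meets only finitely many gluing sets of that piece. So it is finite, and $B$ is a finite union of compact sets.

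Each piece is locally bi-Lipschitz to a subset of a finite cube complex. So $X$ is locally doubling. This bounds, for each $p$ and $\epsilon$, the number of geodesics from $p$ with mutual angles at least $\epsilon$. Thus all spaces of directions of $X$ are compact.

The piece $W$ is closed, convex, and $f$-invariant, so $f$ is parabolic on $X$. In the Bass--Serre tree, $f$ fixes the vertex $W$ and moves every edge at this vertex. Hence for every $p\in X$ the segment from $p$ to $fp$ meets $W$, and
\[
d_f(p)\ge2\,d(p,W).
\]
A ray from $o$ to a point of $X_f(\infty)$ therefore stays at bounded distance from $W$, and by convexity lies in $W$. Thus $X_f(\infty)=W_f(\infty)=Z$.

By Lemma \ref{lem:nofix}, every point of $Z$ is a center, which proves (1). Both $G$ and $f$ leave $Z$ invariant, and so does $\Gamma$. A point of $X(\infty)$ fixed by $\Gamma$ would lie in $X_f(\infty)=Z$ and be fixed by $G$, contrary to Lemma \ref{lem:nofix}. This proves (2). \qed

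\begin{rem}
The last assertion of \cite[Theorem 1.3]{FNS}, on commuting isometries, does survive in every proper space. Let $p_j$ be the projections of $o$ to the sets $\{d_f\le|f|+1/j\}$. By the proof of \cite[Proposition 3.2]{CM}, a limit point $\xi\in X_f(\infty)$ of $(p_j)$ is within $\pi/2$ of all of $X_f(\infty)$. If $g$ commutes with $f$, then $d_g(p_j)\le d_g(o)$, so $g\xi=\xi$. If $\rad X_f(\infty)=\pi/2$, then $\xi$ is a center; otherwise the center is unique. In both cases the centralizer of $f$ fixes a center of $X_f(\infty)$.
\end{rem}

\end{document}
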